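\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[utf8]{inputenc}
\newcommand\R{\mathbb{R}}
\newcommand\eps{\varepsilon}
\newcommand\dist{\operatorname{dist}}
\newcommand\Lip{\operatorname{Lip}}
\newcommand\Id{\mathrm{Id}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\begin{center}
{\Large A short proof of uniform $W^{2,\infty}$ approximation\\[1mm]
of almost isometric maps}\\[5mm]
Claude. Autonomous unpublished manuscript\\[6mm]
\begin{minipage}[c]{0.85\textwidth}\small
Conti, Dolzmann and M\"uller proved that a Sobolev map from a Lipschitz subset of
a compact oriented manifold into a closed oriented manifold of the same dimension
can be approximated by a map with a universal $W^{2,m}$ bound, $m<\infty$, with a
$W^{1,p}$ error that is linear in the $L^p$ distance of its differential from the
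orientation-preserving isometries. We give a short proof, which also covers
$m=\infty$. The approximation is an average of first-order Taylor polynomials
over a variable length scale, and is given by an explicit formula. The estimates
follow from Euclidean rigidity, Poincar\'e's inequality and Vitali's covering
lemma.
\end{minipage}
\end{center}

\noindent Keywords: geometric rigidity, almost isometric maps, smoothing at a
variable scale

\noindent MSC codes: 46E35, 53C24, 74B20

\tableofcontents

\section{Introduction}

A map between Euclidean spaces whose gradient is close to the set of rotations is
close to a single rigid motion. The quantitative form of this fact is the
estimate of Friesecke, James and M\"uller \cite{FJM}: if $E\subset\R^n$ is a
bounded connected Lipschitz set and $1<p<\infty$, then
\begin{equation}\label{eq:FJM}
 \min_{R\in SO(n)}\|Dw-R\|_{L^p(E)}\le C\|\dist(Dw,SO(n))\|_{L^p(E)}
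\end{equation}
for all $w\in W^{1,p}(E;\R^n)$; see \cite[Sect.~2.4]{CS} for $p\ne2$. It
underlies the derivation of plate theories and of linearized elasticity from
nonlinear elasticity.

For maps between Riemannian manifolds, a qualitative counterpart is due to
Kupferman, Maor and Shachar \cite{KMS}. A linear estimate for maps of a closed
manifold into itself was proved by Conti, Dolzmann and M\"uller \cite{CDM24}. In
\cite{CDM26} the latter authors pointed out that on general Lipschitz subsets of
a manifold the distance to the isometries does not obey such an estimate. They
showed that it does hold if the isometries are replaced by a bounded subset of
$W^{2,m}$, for any $m<\infty$. Their proof combines Lipschitz truncation, the
Piola identity, a fixed-point construction of harmonic maps, $L^p$ and Schauder
theory, the Euclidean estimate \eqref{eq:FJM} on small sets, and a decomposition
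by singular integrals near the boundary.

The purpose of this note is to show that, of these ingredients, \eqref{eq:FJM} is
the only one needed. The argument also reaches the endpoint $m=\infty$.

\begin{theorem}[Uniform $W^{2,\infty}$ approximation]\label{th:main}
Let $M$ and $N$ be smooth compact oriented Riemannian manifolds of dimension $n$,
with $\partial N=\emptyset$, and fix an isometric embedding $\imath:N\to\R^d$.
Let $U\subset M\setminus\partial M$ be an open Lipschitz set and let
$1<p<\infty$. There is a constant $C$ such that to each $f\in W^{1,p}(U;N)$ one
can associate $\hat f\in(C^1\cap W^{2,\infty})(U;N)$ with
\begin{equation}\label{eq:main1}
 \|\imath\circ\hat f-\imath\circ f\|_{W^{1,p}(U)}
 \le C\|\dist(df,SO(M,N))\|_{L^p(U)}
\end{equation}
and
\begin{equation}\label{eq:main2}
 \|d(\imath\circ\hat f)\|_{L^\infty(U)}
 +\|\nabla d(\imath\circ\hat f)\|_{L^\infty(U)}\le C.
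\end{equation}
\end{theorem}

Since $U$ has finite volume, this contains \cite[Theorem~1.1]{CDM26} for all
$m\in(1,\infty)$, with a map $\hat f$ and constants that do not depend on $m$.

The idea is as follows. Let $u$ represent $f$ in a chart of $M$, and let $e$ be
the pointwise distance of $Du$ from the isometries. On a ball of radius $r$,
estimate \eqref{eq:FJM} shows that $Du$ is constant up to two errors: the $L^p$
mean of $e$, and a term of order $r$ which comes from freezing the geometry. We
choose a Lipschitz radius $\rho(x)$ which is large enough for the second error to
dominate the first, but still satisfies $\|\rho\|_{L^p}\lesssim\|e\|_{L^p}$. Then
we set
\begin{equation}\label{eq:v}
 v(x):=\int k(x,y)\,\bigl[u(y)+Du(y)(x-y)\bigr]\,dy,
\end{equation}
where $k$ is an averaging kernel of width $\rho$. As $Du$ oscillates by $O(\rho)$
over distances of order $\rho$, the second derivatives of $v$ are bounded, and
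$Dv-Du$ is of order $\rho$ in the mean. Formula \eqref{eq:v} reproduces affine
maps whatever the shape of the kernel, so it can be used up to the boundary.

The individual devices have well-known precedents. Euclidean rigidity with a
frozen metric is used in \cite{LP} and in \cite[Sect.~3]{CDM26}. Our local
estimate \eqref{eq:affine} is an equidimensional variant of one by
Ba\c{s}tu\u{g} \cite[Theorem~3.1]{Bas}, from which we take the projection onto a
tangent space. Approximating by local polynomials on balls selected by a stopping
rule is the principle of Kruglyak's smooth Calder\'on--Zygmund decompositions
\cite{Kru}. Lipschitz minimal radii appear in large-scale regularity theory
\cite{GNO}, and averaged Taylor polynomials are classical \cite{DS}. The final
gluing and projection onto $N$ are as in \cite{CDM26}. What we add is the
observation that smoothing at the scale $\rho$ gives both \eqref{eq:main1} and
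\eqref{eq:main2}, with no differential equation to be solved.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:proof} contains the
proof, apart from the construction of $\rho$ and $k$, which is carried out in
Section~\ref{sec:scale}. We use the known fact that the constant in
\eqref{eq:FJM} is uniform over bi-Lipschitz images of a cube.
Section~\ref{sec:uniform}, which can be skipped by readers familiar with this
fact, deduces it from the case of a ball.

\section{Preliminaries}\label{sec:prelim}

We identify $N$ with $\imath(N)$ and omit $\imath$, so that each $T_qN$ is an
oriented subspace of $\R^d$. At $z\in U$, the quantity $\dist(df,SO(M,N))$ is the
Hilbert--Schmidt distance of $df(z)$ from the orientation-preserving linear
isometries $T_zM\to T_{f(z)}N$. We abbreviate $\|\cdot\|_{L^p(E)}$ to
$\|\cdot\|_{p,E}$. The constants $c,C>0$ may change from line to line, and never
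depend on the map being approximated or on $\eps$.

For $L\ge1$, an \emph{$L$-cube of size $r$} is the image in $\R^n$ of $(0,r)^n$
under an $L$-bi-Lipschitz map. On such a set $E$, a change of variables gives
Poincar\'e's inequality
\begin{equation}\label{eq:poincare}
 \min_{b\in\R^d}\|w-b\|_{p,E}\le C(n,d,p,L)\,r\,\|Dw\|_{p,E}.
\end{equation}
Let $\Omega=\Phi((0,1)^n)$ be an $L$-cube of size $1$, let $x=\Phi(\xi)\in\Omega$
and $0<r\le1$. The following hold, with $c$ and $\kappa$ depending only on $n$
and $L$.
\begin{itemize}
\item[(a)] $|\Omega\cap B_r(x)|\ge cr^n$.
\item[(b)] There is a $\kappa$-cube $E$ of size $r$ with
$\Omega\cap B_r(x)\subset E\subset\Omega\cap B_{\kappa r}(x)$.
\item[(c)] $\Lip(w)\le L^2\|Dw\|_{L^\infty(\Omega)}$ for all $w\in C^1(\Omega)$.
\end{itemize}
All three are seen by pulling back to $(0,1)^n$. In (b) one takes for $E$ the
image of the box $(0,1)^n\cap(\xi+(-Lr,Lr)^n)$, whose sides have lengths between
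$r$ and $2Lr$.

As in \cite{CDM26}, the set $U$ is called Lipschitz if near each point of
$\partial U$ it is given, in some smooth chart, by $\{y_n<\gamma(y')\}$ with
$\gamma$ Lipschitz. Every point of $\overline U$ then has an open neighbourhood
$O$ in $M$, compactly contained in the domain of a chart $\varphi$, such that
$\varphi(O\cap U)$ is an $L$-cube of size $1$ for some $L$. At an interior point
one takes a small coordinate cube. At a boundary point, placed at the origin, one
takes
\[
 O:=\varphi^{-1}\bigl(\{|y'|_\infty<t,\ |y_n-\gamma(y')|<t\}\bigr)
\]
with $t$ small; this applies also at points of $\partial M$. After a reflection
we may assume that $\varphi$ preserves orientation on $O\cap U$.

We use Euclidean rigidity in the following form; see \cite{NR},
\cite[Sect.~2.1]{EPT}, or Section~\ref{sec:uniform}.

\begin{proposition}\label{pr:FJM}
Estimate \eqref{eq:FJM} holds on every $L$-cube $E$, with $C=C(n,p,L)$.
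\end{proposition}

\section{Proof of the main theorem}\label{sec:proof}

We state the result in one chart, deduce Theorem~\ref{th:main} from it, and then
prove it. Given a metric $g$ on $\Omega\subset\R^n$, let
$K(x,q)\subset\R^{d\times n}$ be the set of orientation-preserving linear
isometries from $(\R^n,g(x))$ onto $T_qN$.

\begin{proposition}\label{pr:local}
Let $\Omega$ be an $L$-cube of size $1$, let $g$ be a Lipschitz metric on
$\Omega$ with $L^{-1}\Id\le g\le L\,\Id$, and let $1<p<\infty$. There are
$C,\eps_1>0$ such that the following is true for $0<\eps\le\eps_1$. If
$u\in W^{1,p}(\Omega;N)$ and
\[
 e(x):=\dist\bigl(Du(x),K(x,u(x))\bigr)
 \quad\text{satisfies}\quad \|e\|_{p,\Omega}\le\eps,
\]
then there is $v\in C^\infty(\Omega;\R^d)$ with
\[
 \|v-u\|_{W^{1,p}(\Omega)}\le C\eps,\qquad \|v\|_{W^{2,\infty}(\Omega)}\le C.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:main} from Proposition~\ref{pr:local}]
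Set $\eps_f:=\|\dist(df,SO(M,N))\|_{L^p(U)}$. In the first two steps we assume
that $\eps_f\le\eps$ for some $\eps\in(0,\eps_0]$, where $\eps_0$ is a small
constant independent of $f$.

\medskip\noindent\emph{Step 1: Gluing.}
Cover $\overline U$ by finitely many sets $O_i$, with charts $\varphi_i$, as in
Section~\ref{sec:prelim}. Choose $\theta_i\in C_c^\infty(O_i)$ with
$\sum_i\theta_i=1$ on $\overline U$. If $\eps_0$ is small,
Proposition~\ref{pr:local} applies to $f\circ\varphi_i^{-1}$ on
$\Omega_i:=\varphi_i(O_i\cap U)$, with $C\eps$ in place of $\eps$, and gives maps
$v_i$. Put $V:=\sum_i\theta_i\,v_i\circ\varphi_i$. Since
$V-f=\sum_i\theta_i(v_i\circ\varphi_i-f)$, the product rule yields
\begin{equation}\label{eq:V}
 \|V-f\|_{W^{1,p}(U)}\le C\eps,\qquad |dV|+|\nabla dV|\le C\quad\text{in }U.
\end{equation}

\noindent\emph{Step 2: Projection.}
Fix $\delta>0$ and $\pi\in C_c^\infty(\R^d;\R^d)$ such that $\pi$ is the
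nearest-point projection onto $N$ on $\{\dist(\cdot,N)<\delta\}$. By (c), each
$V\circ\varphi_i^{-1}$ is $C$-Lipschitz on $\Omega_i$. If $\dist(V,N)\ge\delta$
at some point, then by (a) we have $|V-f|\ge\delta/2$ on a set of volume at least
$c$. For small $\eps_0$ this contradicts \eqref{eq:V}. Hence
$\hat f:=\pi\circ V$ is a smooth map into $N$, and \eqref{eq:main2} follows from
\eqref{eq:V} and the chain rule. As $f=\pi\circ f$, we have
$|\hat f-f|\le C|V-f|$ and
\[
 d\hat f-df=\bigl(D\pi(V)-D\pi(f)\bigr)dV+D\pi(f)(dV-df).
\]
Since $dV$ is bounded, \eqref{eq:V} gives $\|\hat f-f\|_{W^{1,p}(U)}\le C\eps$.

\medskip\noindent\emph{Step 3: Conclusion.}
If $0<\eps_f\le\eps_0$, take $\eps=\eps_f$. If $\eps_f=0$, let $\eps\to0$. The
approximations converge to $f$ and are bounded in $W^{2,\infty}$, so $f$ belongs
to $W^{2,\infty}\subset C^1$ and obeys \eqref{eq:main2}; we take $\hat f=f$. If
$\eps_f>\eps_0$, any constant map $\hat f$ works, because $N$ is bounded and so
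$\|\hat f-f\|_{W^{1,p}(U)}\le C(1+\eps_f)\le C\eps_f$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:local}]
\mbox{}

\noindent\emph{Step 1: For all $x\in\Omega$ and $0<r\le1$ there is an affine map
$a:\R^n\to\R^d$ such that $|Da|\le C$ and}
\begin{equation}\label{eq:affine}
 \frac1r\|u-a\|_{p,\Omega\cap B_r(x)}+\|Du-Da\|_{p,\Omega\cap B_r(x)}
 \le C\bigl(\|e\|_{p,\Omega\cap B_{\kappa r}(x)}+r^{1+n/p}\bigr).
\end{equation}

If the columns of $F_q\in\R^{d\times n}$ form a positive orthonormal basis of
$T_qN$, then $K(x,q)=F_q\,SO(n)\,g(x)^{1/2}$. These sets are uniformly bounded,
and for a.e.\ $y\in\Omega$ and all $q\in N$
\begin{equation}\label{eq:freeze}
 \dist(Du(y),K(x,q))\le e(y)+C\bigl(|y-x|+|u(y)-q|\bigr).
\end{equation}
Indeed, $g^{1/2}$ is Lipschitz and $F_q$ can locally be chosen smooth in $q$. By
compactness of $N$ this proves \eqref{eq:freeze} when $|u(y)-q|\le c$. Otherwise
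it follows from the boundedness of the sets $K$.

Let $E$ be as in (b), and write $\tau:=\|e\|_{p,E}+r^{1+n/p}$. Since
$|Du|\le C+e$, inequality \eqref{eq:poincare} gives $b\in\R^d$ with
$\|u-b\|_{p,E}\le C\tau$. Let $q$ be a point of $N$ closest to $b$. As $u$ takes
values in $N$, we have $|u-q|\le2|u-b|$, and \eqref{eq:freeze} implies
\begin{equation}\label{eq:frozen}
 \|\dist(Du,K(x,q))\|_{p,E}\le C\tau.
\end{equation}
Write $F:=F_q$ and $G:=g(x)^{1/2}$, and consider $w(z):=F^Tu(G^{-1}z)$ on the
$C$-cube $GE$. Then
$\dist(Dw(Gy),SO(n))\le C\dist(Du(y),K(x,q))$, so Proposition~\ref{pr:FJM} gives
$R\in SO(n)$ with $\|Dw-R\|_{p,GE}\le C\tau$. For $A:=FRG$ we have
\[
 Du(y)-A=F\bigl(Dw(Gy)-R\bigr)G+(\Id-FF^T)Du(y).
\]
The projection $\Id-FF^T$ annihilates $K(x,q)$, so the last term is bounded by
$\dist(Du(y),K(x,q))$. With \eqref{eq:frozen} we obtain
$\|Du-A\|_{p,E}\le C\tau$. A second application of \eqref{eq:poincare} gives an
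affine map $a$ with $Da=A$ and \eqref{eq:affine}.

\medskip\noindent\emph{Step 2: Choice of the scale.}
Let $\eps_1:=2^{-(n+p)/p}$. Lemma~\ref{le:scale} provides a $1$-Lipschitz
function $\rho:\Omega\to(0,1]$ such that
\begin{equation}\label{eq:rho}
 \|\rho\|_{p,\Omega}\le C\eps,\qquad
 \|e\|_{p,\Omega\cap B_{\kappa\rho(x)}(x)}\le C\rho(x)^{1+n/p}
 \quad\text{for all }x\in\Omega.
\end{equation}
Set $\Omega_x:=\Omega\cap B_{\rho(x)}(x)$, and let $a_x$ be the map from Step~1
for $r=\rho(x)$. Then $|Da_x|\le C$ and
\begin{equation}\label{eq:ax}
 \|u-a_x\|_{p,\Omega_x}+\rho(x)\|Du-Da_x\|_{p,\Omega_x}\le C\rho(x)^{2+n/p}.
\end{equation}

\noindent\emph{Step 3: Definition of $v$ and bounds on its derivatives.}
By (a), Lemma~\ref{le:kernel} applies to $\rho$. With its kernel $k$ we define
$v\in C^\infty(\Omega;\R^d)$ by \eqref{eq:v}, integrating over $\Omega$. Since
$\int_\Omega k(x,y)\,dy=1$, every affine map $a$ satisfies
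\[
 (v-a)(x)=\int_\Omega k(x,y)\bigl[(u-a)(y)+D(u-a)(y)(x-y)\bigr]\,dy.
\]
Differentiating in $x$, with $a$ fixed, and using \eqref{eq:k} we find for
$j=0,1,2$
\[
 |D^j(v-a)|(x)\le\frac{C}{\rho(x)^{n+j}}
 \int_{\Omega_x}\bigl(|u-a|+\rho(x)|Du-Da|\bigr)\,dy.
\]
We now take $a=a_x$. H\"older's inequality and \eqref{eq:ax} give
\begin{equation}\label{eq:jet}
 |D^j(v-a_x)|(x)\le C\rho(x)^{2-j},\qquad j=0,1,2.
\end{equation}
In particular $|Dv|+|D^2v|\le C$ in $\Omega$.

\medskip\noindent\emph{Step 4: The approximation error.}
By (c), the maps $v-a_x$ and $Dv-Da_x$ are $C$-Lipschitz on $\Omega$. By
\eqref{eq:jet} they are therefore bounded by $C\rho(x)$ on $\Omega_x$. Together
with \eqref{eq:ax}, this shows that $\psi:=|u-v|^p+|Du-Dv|^p$ satisfies
\[
 \int_{\Omega_x}\psi\le C\rho(x)^{n+p}\qquad\text{for all }x\in\Omega.
\]
By \eqref{eq:fubini} and \eqref{eq:rho},
\[
 \int_\Omega\psi\le C\int_\Omega\rho^p\le C\eps^p.
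\]
Finally, $v$ is $C$-Lipschitz and is $L^p$-close to the bounded map $u$, so
$|v|\le C$.
\end{proof}

\section{Construction of the scale and of the kernel}\label{sec:scale}

\begin{lemma}\label{le:scale}
Let $\Omega\subset\R^n$ be open and bounded, let $\eps>0$ and
$\|e\|_{p,\Omega}\le\eps$. There is a $1$-Lipschitz function $\rho$ on $\R^n$
with $\eps\le\rho\le\eps+\eps^{p/(n+p)}$ such that
\[
 \|\rho\|_{p,\Omega}\le C(n,p,|\Omega|)\,\eps,\qquad
 \int_{\Omega\cap B_r(x)}|e|^p\le(r+\rho(x))^{n+p}
 \quad\text{for all }x\in\R^n,\ r>0.
\]
\end{lemma}

\begin{proof}
Let $\mu(S):=\int_{\Omega\cap S}|e|^p$, and define
\[
 \sigma(x):=\sup_{r>0}\Bigl(\mu(B_r(x))^{\frac1{n+p}}-r\Bigr),
 \qquad\rho:=\eps+\sigma.
\]
Then $0\le\sigma\le\eps^{p/(n+p)}$, and $\sigma$ is $1$-Lipschitz because
$B_r(x)\subset B_{r+|x-y|}(y)$. The last inequality in the statement holds by
definition. It remains to show that $\int\sigma^p\le C\eps^p$.

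If $\sigma(x)>0$, choose $r$ with $\mu(B_r(x))^{1/(n+p)}\ge r+\sigma(x)/2=:s$.
Then
\[
 \sigma(x)\le2s,\qquad s^{n+p}\le\mu(B_s(x))\le\eps^p.
\]
By Vitali's covering lemma, there are countably many disjoint balls
$B_{s_i}(x_i)$ of this kind such that the balls $B_{5s_i}(x_i)$ cover
$\{\sigma>0\}$. On $B_{5s_i}(x_i)$ the Lipschitz bound gives $\sigma\le7s_i$.
Hence
\[
 \int_{\R^n}\sigma^p\le C\sum_is_i^{n+p}\le C\sum_i\mu(B_{s_i}(x_i))\le C\eps^p.
 \qedhere
\]
\end{proof}

\begin{lemma}\label{le:kernel}
Let $\Omega\subset\R^n$ be open and let $\rho:\Omega\to(0,\infty)$ be
$1$-Lipschitz, with $|\Omega\cap B_{\rho(x)/5}(x)|\ge c_0\rho(x)^n$ for all
$x\in\Omega$ and some $c_0>0$. Write $\Omega_x:=\Omega\cap B_{\rho(x)}(x)$. There
is a continuous $k:\Omega\times\Omega\to[0,\infty)$, smooth in the first
variable, such that
\begin{equation}\label{eq:k}
 \int_\Omega k(x,y)\,dy=1,\qquad
 |D_x^jk(x,y)|\le\frac{C(n,j,c_0)}{\rho(x)^{n+j}}\,\chi_{\Omega_x}(y)
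 \quad\text{for all }j\ge0.
\end{equation}
Moreover, every measurable $\psi\ge0$ satisfies
\begin{equation}\label{eq:fubini}
 \int_\Omega\psi\le C(n,c_0)\int_\Omega\frac1{\rho(y)^n}
 \Bigl(\int_{\Omega_y}\psi\Bigr)dy.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\eta\in C_c^\infty(B_{1/2};[0,1])$ with $\eta=1$ on $B_{1/4}$, and set
\[
 k(x,y):=\frac1{Z(x)}\,\eta\Bigl(\frac{x-y}{\rho(y)}\Bigr),\qquad
 Z(x):=\int_\Omega\eta\Bigl(\frac{x-y}{\rho(y)}\Bigr)dy.
\]
The function $\rho$ is evaluated at $y$, so it is never differentiated. On the
support of $k$ we have $|x-y|<\rho(y)/2$, hence
$\frac12\rho(y)\le\rho(x)\le\frac32\rho(y)$ and $|x-y|<\rho(x)$. This gives
$|D^jZ|\le C\rho^{n-j}$. If $|x-y|<\rho(x)/5$, then $|x-y|<\rho(y)/4$, and so
$Z\ge c_0\rho^n$. Now \eqref{eq:k} follows from the quotient rule. For
\eqref{eq:fubini}, write $\int\psi=\iint k(x,y)\psi(x)\,dx\,dy$ and use
$k(x,y)\le C\rho(y)^{-n}\chi_{\Omega_y}(x)$.
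\end{proof}

This completes the proof of Theorem~\ref{th:main}.

\section{Uniformity of the Euclidean estimate}\label{sec:uniform}

We recall how Proposition~\ref{pr:FJM} follows from \eqref{eq:FJM} on balls. The
argument is that of \cite{FJM}, with the kernel $k$ in place of a Whitney
partition of unity. It uses the weighted Poincar\'e inequality on $Q=(0,1)^n$
(see \cite{BS,HS}): for $H\in L^p(Q)\cap W^{1,p}_{\mathrm{loc}}(Q)$,
\begin{equation}\label{eq:weighted}
 \min_A\|H-A\|_{p,Q}\le C(n,p)\,\|\dist(\cdot,\partial Q)\,DH\|_{p,Q},
\end{equation}
where $A$ ranges over the constants. By a change of variables and scaling,
\eqref{eq:weighted} holds on every $L$-cube, with $C=C(n,p,L)$.

\begin{proof}[Proof of Proposition~\ref{pr:FJM}]
Let $h:=\dist(Dw,SO(n))$. Apply Lemma~\ref{le:kernel} on $E$ with
$\rho:=\frac14\dist(\cdot,\partial E)$, and set $H(x):=\int_Ek(x,y)Dw(y)\,dy$.
For $y\in E$, estimate \eqref{eq:FJM} on the ball
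$B^y:=B_{3\rho(y)}(y)\subset E$ gives a rotation $R_y$ with
$\|Dw-R_y\|_{p,B^y}\le C\|h\|_{p,B^y}$. If $|x-y|<\rho(y)$, then
$\rho(x)\ge\frac34\rho(y)$ and $B_{\rho(x)}(x)\subset B^y$, so by \eqref{eq:k}
\[
 |H(x)-R_y|+\rho(x)|DH(x)|\le C\rho(y)^{-n/p}\|h\|_{p,B^y}.
\]
Thus $\psi:=|Dw-H|^p+\rho^p|DH|^p$ obeys
$\int_{B_{\rho(y)}(y)}\psi\le C\int_{B^y}h^p$. For $z\in B^y$ we have
$\frac14\rho(y)\le\rho(z)\le\frac74\rho(y)$, so \eqref{eq:fubini} and Fubini's
theorem give $\int_E\psi\le C\int_Eh^p$. By \eqref{eq:weighted} on $E$ there is a
matrix $A$ with $\|Dw-A\|_{p,E}\le C\|h\|_{p,E}$. Since
$\dist(A,SO(n))\le|Dw-A|+h$ almost everywhere, $A$ may be replaced by a closest
rotation.
\end{proof}

\end{document}
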